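\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\x}{\mathbf{x}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\Hol}{\mathrm{Hol}}

\begin{document}
\begin{center}
{\LARGE Gerbe cocycles and twisted orbifold\\[4pt] quantum cohomology}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The cohomology of an orbifold $X$ can be twisted by a suitable flat line
bundle on the inertia orbifold $\wedge X$. The first examples came from
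Vafa's discrete torsion \cite{V}. Ruan isolated the general notion, that of
an inner local system \cite{R}, and Lupercio and Uribe showed that every
gerbe with connection produces one, its holonomy bundle $\LL$ \cite{LU}.

Twisting the Gromov--Witten invariants of Chen and Ruan \cite{CR} takes
more. A product of classes with coefficients in $\LL$, pulled back to the
moduli space of stable maps, has coefficients in $\bigotimes_j\ev_j^*\LL$.
It can be integrated only after this local system has been trivialized. Pan,
Ruan and Yin \cite{PRY} took as trivialization the holonomy $\theta$ of the
gerbe along the domain curve. Their main theorem has two parts
\cite[Theorems 5.1 and 5.2]{PRY}: (1) for every gerbe with connection,
$\theta$ is continuous on the compactified moduli space; (2) for a flat
gerbe, $\theta$ is flat. The resulting invariants appear in the
decomposition of the Gromov--Witten theory of \'etale gerbes \cite{J},
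\cite{TT}. Those papers quote the construction from \cite{PRY}, and we know
of no other proof of the theorem.

In \cite{PRY} the two parts have different proofs. For (1), the curve is cut
along its vanishing cycles and one passes to the limit in the holonomy
bundle over the loop space. For (2), the universal curve is pulled back to a
path in the moduli space and blown up along the special points, and one
computes the holonomy on the boundary of the resulting $3$-manifold. A third
argument, based on a calculation with discrete torsion, shows that $\LL$ is
flat.

The purpose of this article is to obtain all three statements from a good
choice of cocycle. Near a marked point or a node, a stable map and all its
neighbors factor through the quotient of a ball by a \emph{cyclic} group.
The cocycle of the gerbe can be made to vanish on such a quotient. Its
pull-back is then an ordinary \v{C}ech cocycle supported on a fixed surface,
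which does not see the degeneration. If the gerbe is flat, the cocycle can
also be made locally constant, so \emph{neighboring stable maps pull back
the very same cocycle}. This is (2). In general the pull-backs converge, and
this gives (1). We use no universal curve, no $3$-manifold, and no paths or
strata in the moduli space. We get (2) in the form that $\theta$ is constant
on open sets, and not only along paths. The method also expresses $\theta$
as a finite product.

The tools are classical. Flat trivializations and the string connection are
taken from Brylinski \cite{B} and Hitchin \cite{H}, as in \cite{PRY}. The
expression for surface holonomy in terms of an arbitrary trivialization can
be found in \cite{CJM}. Lemma \ref{L:average} is the partition of unity
argument of \cite[\S\S8--9]{BT}. Formulas for holonomy on a triangulated
surface go back to Alvarez \cite{A} and Gaw\c{e}dzki \cite{G}; see \cite{DW}
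for finite groups and \cite{LU} for orbifolds. Locally constant cocycles on
good atlases are used in \cite{TT}, and the triviality of gerbes on
orbicurves has a known algebraic counterpart \cite{P}. Our contribution is
to use one normalized cocycle for a whole neighborhood in the moduli space.
We take definitions from \cite{PRY}, but none of its results.

Section 2 recalls stable maps and their convergence. Section 3 recalls
gerbes and defines $\theta$. In section 4 we normalize the cocycle. The
theorem is proved in section 5, and section 6 contains some computations.

\section{A review of orbifold stable maps}

We present the orbifold $X$, which need not be effective, by a proper
\'etale groupoid $G$. It has objects $G_0$, arrows $G_1$, composable pairs
$G_2$, and source and target maps $s,t$. A \emph{refinement} is the
pull-back of $G$ along a local diffeomorphism $G_0'\to G_0$ whose image
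meets every orbit. Each $x\in G_0$ is the center of arbitrarily small balls
$V$ over which $G$ is the groupoid $V\rtimes G_x$ of a linear action of the
local group.

A morphism $u$ from a manifold to $X$ is given by \emph{local data}: an open
cover $\{U_a\}$, maps $u_a:U_a\to G_0$, and maps $u_{ab}:U_{ab}\to G_1$ with
source $u_a$ and target $u_b$, such that $u_{ab}u_{be}=u_{ae}$. Morphisms
converge in $C^\infty$ if they have local data, on a fixed cover, which
converge with all derivatives on compact sets. A point of $\wedge X$ is a
pair $(x,\gamma)$ with $\gamma\in G_x$. We regard it as the constant loop at
$x$ with monodromy $\gamma$. The fixed set $V^\gamma$ is a chart of
$\wedge X$ around it.

Let $J$ be an almost complex structure on $X$, and let
$\Mbar=\Mbar_{g,k}(X,J,\beta,\x)$ be the space of orbifold stable maps
$f:\Sigma\to X$ of genus $g$, class $\beta$ and type $\x$ \cite{CR}. It has
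evaluation maps $\ev_1,\dots,\ev_k$ to $\wedge X$. Marked points and nodes
are called \emph{special}. Normalize $\Sigma$ and replace each point over a
special point by a circle, using polar coordinates in its uniformizing disc.
The result is an ordinary compact oriented surface $\Sigma^\dagger$ with a
smooth morphism $f^\dagger:\Sigma^\dagger\to X$. The $j$-th marked point
gives a boundary circle on which $f^\dagger$ is the constant loop
$\ev_j(f)$. A node gives two boundary circles, which carry a constant loop
and its reverse.

The topology of $\Mbar$ is defined by its convergent sequences
\cite[\S2.3]{CR}; see also \cite[\S5.1]{PRY}. We spell out what it means
that $f_n:\Sigma_n\to X$ converges to $f_0:\Sigma_0\to X$. At a special
point $p$ of $\Sigma_0$, the map $f_0$ determines a point $(x_p,\gamma_p)$
of $\wedge X$, after a choice of branch if $p$ is a node. It identifies the
local group at $p$ with the cyclic group $C_p=\langle\gamma_p\rangle$. For
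large $n$, the curve $\Sigma_n$ is obtained from $\Sigma_0$ by a small
change of complex structure and by replacing the chart $\{zw=0\}/C_p$ at
each node with $\{zw=t_{p,n}\}/C_p$. Here $t_{p,n}\to0$, and $t_{p,n}=0$ is
allowed. Thus a compact subsurface $K\subset\Sigma_0$ containing no node is
also a subsurface of $\Sigma_n$ for large $n$. Given balls $V_p$ around the
$x_p$, the following hold once the charts of the curve at the special points
are small and $n$ is large.
\begin{itemize}
\item[(C1)] On the chart at $p$, the morphism $f_n$ is given by a
$C_p$-equivariant $J$-holomorphic map $\tilde f_{p,n}$ into $V_p$. This
includes $n=0$.
\item[(C2)] On every such $K$ we have $f_n\to f_0$ in $C^\infty$. On small
open sets lying in the chart at $p$, the convergent local data can be taken
to be those induced by $\tilde f_{p,n}$, with values in $V_p\rtimes C_p$.
\end{itemize}
At a node, the second sentence of (C2) expresses the convergence of the
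compatible systems. We need nothing else about $\Mbar$.

\section{Gerbes and their trivializations}

\subsection{Basics}
We write the circle additively as $\T=\R/2\pi\Z$ when it is the target of a
cochain, and denote by $\delta$ the coboundary of the groupoid. A
\emph{gerbe with connection} is a triple $(c,A,F)$, consisting of a smooth
map $c:G_2\to\T$, a real $1$-form $A$ on $G_1$ and a real $2$-form $F$ on
$G_0$, with
$$\delta c=0,\qquad \delta A=dc,\qquad \delta F=t^*F-s^*F=dA.$$
The multiplicative cocycle of \cite{PRY} is $e^{ic}$. The gerbe is
\emph{flat} if $dF=0$. We do not change the gerbe if we refine $G$, or if we
subtract
$$D(h,B)=(\delta h,\ dh+\delta B,\ dB),\qquad
h:G_1\to\T,\quad B\in\Omega^1(G_0).$$
Local data for a morphism from a manifold pull $(c,A,F)$ back to a triple on
an open cover. There we use alternating cochains in the usual way: we order
the indices, keep the components with increasing indices, and extend by
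skew-symmetry.

A \emph{trivialization} is a pair $T=(h,B)$, defined on some refinement,
with $c=\delta h$ and $A=dh+\delta B$. It determines a global $2$-form
$$\omega_T=F-dB,$$
and it is called flat if $\omega_T=0$. The difference $T'-T$ of two
trivializations is the cocycle of a circle bundle with connection, whose
curvature is $d(B'-B)=\omega_T-\omega_{T'}$.

We construct trivializations by averaging, in two situations. On an open
cover with a partition of unity $\{\rho_a\}$, put
$$(Pv)_{a_1\cdots a_q}=\sum_a\rho_a\,v_{aa_1\cdots a_q}.$$
On $V\rtimes C$ with $C$ finite, let $(Pv)(\gamma_1,\dots,\gamma_{q-1})$ be
the mean of $v(\gamma_0,\gamma_1,\dots,\gamma_{q-1})$ over the $|C|$ arrows
$\gamma_0$ which end at the initial object of the string. In both cases $v$
is a $q$-cochain of real functions or forms, with $q\geq1$. If $\delta v=0$,
averaging this equation gives $\delta Pv=v$.

\begin{lem}\label{L:average}
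In either situation, suppose that $c$ has a real lift $r$ with $\delta r=0$.
Then
\begin{equation}\label{E:T}
h=Pr,\qquad B=P(A-dh)
\end{equation}
is a trivialization. If the cover consists of the open stars of the vertices
of a triangulated surface or circle, then real lifts exist and all of them
satisfy $\delta r=0$.
\end{lem}

\begin{proof}
We have $\delta h=r$. Hence $\delta(A-dh)=dc-dr=0$, and so $\delta B=A-dh$.
Three distinct stars meet in an open triangle or not at all, so $c$ lifts.
Four distinct stars never meet, so $\delta r=0$.
\end{proof}

\subsection{String connection}
Let $l:S^1\to X$ be a loop. By Lemma \ref{L:average} the pull-back of the
gerbe has trivializations. Identify two of them when their difference has
trivial holonomy. The set $\LL_l$ of classes is an $S^1$-torsor, with
$[T']=\hol(T'-T)\,[T]$. Reversing the loop inverts the action. So there is a
pairing $\LL_l\otimes\LL_{\bar l}\to S^1$ which sends $[T]\otimes[T]$ to
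$1$.

\begin{lem}\label{L:theta}
Let $S$ be a compact oriented surface and $u:S\to X$ a morphism with
boundary loops $l_j$. There is a unique isomorphism of torsors
$\theta_u:\bigotimes_j\LL_{l_j}\to S^1$ such that
\begin{equation}\label{E:theta}
\theta_u\Big(\bigotimes_j\,[T|_{l_j}]\Big)=\exp\Big(-i\int_S\omega_T\Big)
\end{equation}
for every trivialization $T$ of the pull-back of the gerbe to $S$.
\end{lem}

\begin{proof}
A trivialization $T$ exists by Lemma \ref{L:average}, and we define
$\theta_u$ by \eqref{E:theta} for this $T$. Passing to $T'$ multiplies the
left side by $\prod_j\hol_{l_j}(T'-T)$ and the right side by
$\exp\big(i\int_S(\omega_T-\omega_{T'})\big)$. These factors agree, because
the boundary holonomy of a circle bundle is the exponential of its total
curvature.
\end{proof}

On a component with boundary, $\omega_T$ is exact, so $T$ can be made flat.
Then $\theta_u$ sends the boundary value of $T$ to $1$, which is the
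definition used in \cite[\S3.3]{PRY}. For closed $S$, the number
\eqref{E:theta} is the surface holonomy $\Hol_u$. The gluing axiom holds
because, when $S$ is cut along a circle, one can use the same $T$ on the
pieces. Finally, a path of loops is a morphism from a cylinder, and its
$\theta$ is by definition the parallel transport of $\LL$.

\section{A normal form for a gerbe on an orbifold}

\begin{lem}\label{L:normal}
Let $(x_p,\gamma_p)$ be finitely many points of $\wedge X$, not necessarily
distinct, and let $C_p=\langle\gamma_p\rangle$. We can choose $G$, the
triple $(c,A,F)$, and disjoint balls $V_p\subset G_0$ centered at
representatives of the $x_p$, so that
$$c=0\quad\text{and}\quad A=0\qquad\text{on each }V_p\rtimes C_p.$$
If the gerbe is flat, we can arrange in addition that $A=0$, $F=0$ and $c$
is locally constant on the whole groupoid.
\end{lem}

\begin{proof}
Suppose first that the gerbe is flat. Every orbifold atlas has a refinement
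whose charts are contractible and which is closed under nonempty finite
intersections \cite[Corollary 1.2.5]{MP}. So we may assume that the
components of $G_0$ and $G_1$ are contractible. (If $X$ is ineffective,
apply this to its effective quotient, whose space of arrows is finitely
covered by $G_1$.) Write $F=dB$ and subtract $D(0,B)$. Now $dA=0$, so write
$A=dh$ and subtract $D(h,0)$. Then $F=0$, $A=0$ and $dc=\delta A=0$.

Now let the gerbe be arbitrary. Refine $G$ by adding to $G_0$ a separate
copy of a small ball $V_p$ for each $p$. The value of $c$ at the center of
$V_p$ is a $2$-cocycle of the cyclic group $C_p$. Since
$H^2(\Z/m,\T)=\T/m\T=0$, it equals $\delta h_0$ for some $h_0:C_p\to\T$. On
$V_p\rtimes C_p$, let $r$ be the real lift of $c-\delta h_0$ which vanishes
at the center. Then $\delta r$ has values in $2\pi\Z$ and vanishes at the
center, so $\delta r=0$. Apply Lemma \ref{L:average} to
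$(c-\delta h_0,A,F)$ to get $(h,B)$. Then $(h_0+h,B)$ trivializes the gerbe
on $V_p\rtimes C_p$. This subgroupoid is open and closed in $G$, so we can
extend the pair by zero and subtract $D(h_0+h,B)$.

In the flat case $r$, $h$ and $B$ vanish and $h_0$ is locally constant, so
the result of the first paragraph is preserved.
\end{proof}

Thus $(0,0)$ is a trivialization on $V_p\rtimes C_p$, with $2$-form $F$. We
call it, and each of its pull-backs, the \emph{zero trivialization}. For
$y\in V_p^{\gamma_p}$ it gives an element
$$\sigma_p(y)\in\LL_{(y,\gamma_p)}.$$
Rotating a constant loop preserves this element. So it does not matter how
the boundary circles of $\Sigma^\dagger$ are parametrized.

\begin{cor}[Lupercio--Uribe \cite{LU}]\label{C:frame}
The bundle $\LL|_{\wedge X}$ is flat, and the $\sigma_p$ are flat local
frames.
\end{cor}

\begin{proof}
A path in $V_p^{\gamma_p}$ gives a morphism from a cylinder to
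$V_p\rtimes C_p$ of rank at most one. It pulls $F$ back to zero. By
\eqref{E:theta}, applied to the zero trivialization, $\sigma_p$ is parallel
along the path. Any point of $\wedge X$ can be taken as $(x_p,\gamma_p)$.
\end{proof}

\section{Twisting orbifold quantum cohomology}

\subsection{The trivialization over the moduli space}
Let $f$ be a stable map. Apply Lemma \ref{L:theta} to $f^\dagger$, and use
the pairing to cancel the two factors belonging to each node. We obtain the
isomorphism of \cite[\S5.1]{PRY},
$$\theta_f:\bigotimes_{j=1}^k\LL_{\ev_j(f)}\longrightarrow S^1.$$
It involves no choices, so it is invariant under isomorphisms of stable
maps. It is compatible with gluing two marked points into a node, since this
does not change $f^\dagger$.

\begin{thm}[Pan--Ruan--Yin]\label{T:main}
Let $(X,J)$ be an almost complex orbifold carrying a gerbe with connection.
\begin{enumerate}
\item $\theta$ is a continuous trivialization of $\bigotimes_j\ev_j^*\LL$
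over $\Mbar_{g,k}(X,J,\beta,\x)$.
\item If the gerbe is flat, then $\theta$ is a flat trivialization: it is
locally constant in flat frames.
\end{enumerate}
\end{thm}

\begin{proof}
Let $f_n\to f_0$. Apply Lemma \ref{L:normal} to the points $(x_p,\gamma_p)$
given by the special points of $\Sigma_0$. If $p_1,\dots,p_k$ are the marked
points, the value of $\theta_{f_n}$ in the flat frames of Corollary
\ref{C:frame} is
$$\vartheta_n=\theta_{f_n}\Big(\bigotimes_j
\sigma_{p_j}\big(\tilde f_{p_j,n}(0)\big)\Big)\in S^1.$$
We must show that $\vartheta_n\to\vartheta_0$, and that
$\vartheta_n=\vartheta_0$ for large $n$ if the gerbe is flat.

\medskip\noindent\emph{A formula for $\vartheta_n$.}
Let $K$ be the complement in $\Sigma_0$ of small round open neighborhoods of
the special points, lying well inside the charts of (C1). For $n=0$ and for
large $n$, write $\Sigma_n=K\cup\bigcup_pN_{p,n}$, where $N_{p,n}$ is the
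closure of the part of $\Sigma_n\setminus K$ in the chart at $p$.
Triangulate $K$ so finely that the local data of (C2) are defined on the
open stars. Call a star \emph{outer} if its closure meets $\partial K$. We
may assume that each outer star lies in the chart at some $p$ and carries
the data induced by $\tilde f_{p,n}$.

Let $(c_n,A_n,F_n)$ be the pull-back of $(c,A,F)$ by $f_n$ to this fixed
cover. It converges in $C^\infty$ to $(c_0,A_0,F_0)$, and $c_n$ and $A_n$
vanish on intersections of outer stars. Choose real lifts $r_n\to r_0$ of
the $c_n$ which vanish on those intersections. Let $T_n$ be the
trivialization \eqref{E:T} over $K$, and let $\omega_n$ be its $2$-form.

A point close to $\partial K$ lies only in outer stars, so $T_n=(0,0)$ near
$\partial K$. Therefore $T_n$ extends to $\Sigma_n^\dagger$ by the zero
trivialization. Its boundary value at the $j$-th marked point is
$\sigma_{p_j}$, and its two boundary values at any node of $\Sigma_n$ pair
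to $1$. By \eqref{E:theta},
\begin{equation}\label{E:main}
\vartheta_n=\exp\Big(-i\int_K\omega_n-i\sum_p\int_{N_{p,n}}f_n^*F\Big).
\end{equation}

\medskip\noindent\emph{Proof of (2).}
Here $A=0$, $F=0$ and $c$ is locally constant. On each of the finitely many
triangles, $c_n$ is the value of $c$ at a point of $G_2$ which converges as
$n\to\infty$. So $c_n=c_0$ for large $n$. Then $r_n=r_0$ and
$\omega_n=\omega_0$ for large $n$, and \eqref{E:main} gives
$\vartheta_n=\vartheta_0$.

\medskip\noindent\emph{Proof of (1).}
Formula \eqref{E:T} shows that $\omega_n\to\omega_0$ uniformly on $K$. It
remains to bound the integrals over the $N_{p,n}$. Choose an inner product
on the linear chart $V_p$ which is invariant under $C_p$ and $J_{x_p}$. The
invariant $1$-form $\lambda_p=R\langle J_{x_p}y,dy\rangle$ satisfies
$d\lambda_p(v,J_{x_p}v)=2R|v|^2$. Taking $V_p$ small at the outset and the
constant $R$ large, we have $|F(v,Jv)|\leq d\lambda_p(v,Jv)$ on $V_p$. Since
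$f_n$ is $J$-holomorphic, Stokes' theorem and (C2) give
$$\Big|\int_{N_{p,n}}f_n^*F\Big|\leq\int_{\partial N_{p,n}}f_n^*\lambda_p
\longrightarrow\int_{\partial N_{p,0}}f_0^*\lambda_p
=\int_{N_{p,0}}f_0^*d\lambda_p.$$
The inequality also holds for $n=0$. Hence
$$\limsup_{n\to\infty}|\vartheta_n-\vartheta_0|
\leq2\sum_p\int_{N_{p,0}}f_0^*d\lambda_p.$$
The left side does not depend on $K$, and the right side tends to zero as
the $N_{p,0}$ shrink.
\end{proof}

\begin{rem}
The proof of (2) does not use $J$. It applies equally to smooth morphisms
from nodal orbicurves which converge as in (C1) and (C2), whether or not
they are holomorphic.
\end{rem}

\subsection{The twisted invariants}
Let $X$ be closed symplectic with $J$ tamed, or projective, and let the
gerbe be flat. Regard $\LL$ as a complex line bundle. By Theorem
\ref{T:main}, $\theta$ is an isomorphism of local systems on $\Mbar$, so it
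induces
$$\theta_*:H^*\Big(\Mbar,\bigotimes_j\ev_j^*\LL\Big)\longrightarrow
H^*(\Mbar,\C).$$
Let $\alpha_j\in H^*(\wedge X,\LL)$, let $\psi_j$ be the cotangent line
classes, and let $[\Mbar]^{vir}$ be the virtual cycle of \cite{CR}. The
twisted invariants are the numbers
$$\Big\langle\theta_*\Big(\prod_j\psi_j^{m_j}\,\ev_j^*\alpha_j\Big),\
[\Mbar]^{vir}\Big\rangle.$$
Our $\LL$ and $\theta$ are those of \cite{PRY}, so these are the invariants
of \cite[Definition 5.4]{PRY}.

\section{Computation}

For a flat gerbe, the integral in \eqref{E:main} is a finite sum.

\begin{prop}\label{P:product}
Let the gerbe be flat and let $f$ be a stable map. Normalize the cocycle and
triangulate $K$ as above, with $f_0=f$. For each positively oriented
triangle $\Delta=[a,b,e]$, let $c_\Delta$ be the constant
$(f^*c)_{abe}$. Then
$$\theta_f\Big(\bigotimes_j\sigma_{p_j}\Big)=\prod_\Delta\exp(ic_\Delta).$$
\end{prop}

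\begin{proof}
Formula \eqref{E:T} gives $B_a=\sum_{b,e}r_{abe}\,\rho_b\,d\rho_e$. So
$\omega_T=-2r_{abe}\,d\rho_b\wedge d\rho_e$ on $\Delta=[a,b,e]$. The form
$\rho_b\,d\rho_e$ vanishes on the edges $[a,b]$ and $[e,a]$, and equals
$(1-\rho_e)\,d\rho_e$ on $[b,e]$. By Stokes' theorem
$\int_\Delta d\rho_b\wedge d\rho_e=\frac12$. Now apply \eqref{E:main}.
\end{proof}

The same calculation on a closed surface $S$ gives
$\Hol_u=\exp\big(i\langle u^*[c],[S]\rangle\big)$, where $[c]$ is the class
of the locally constant cocycle.

\subsection{Smooth case}
Let $X$ be a manifold, with any gerbe. Then $\LL|_X$ has a canonical
section, given by trivializations pulled back from a point. Choose $T$ on
the normalization of $\Sigma$ and pull it back to $\Sigma^\dagger$. All its
boundary values are canonical, so \eqref{E:theta} says that
$\theta_f=\Hol_f$ in the canonical frame. For a flat gerbe this number is
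$\exp\big(i\langle[c],\beta\rangle\big)$, and twisting multiplies the
invariants of class $\beta$ by it. We recover
\cite[Theorem 6.1 and Corollary 6.2]{PRY}.

\subsection{Discrete torsion}
Let $X=[Y/\Gamma]$ with $\Gamma$ finite. Let $e^{ic}=\alpha$ be a
$2$-cocycle of $\Gamma$, and let $A$ and $F$ be zero. This gerbe is pulled
back from $[pt/\Gamma]$, so $\theta_f$ depends only on the $\Gamma$-cover
determined by $f$. For example, suppose that $\Sigma$ is an unmarked torus,
with monodromies $\gamma,\gamma'$ along an oriented basis of loops. Its
fundamental class maps to $[\gamma|\gamma']-[\gamma'|\gamma]$ in the bar
complex. Thus $\theta_f=\alpha(\gamma,\gamma')/\alpha(\gamma',\gamma)$,
which is the phase of \cite{V}.

\end{document}
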